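\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\cs}{2^\omega}
\newcommand{\str}{2^{<\omega}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\mlr}{\mathsf{MLR}}
\newcommand{\twomlr}{\mathsf{2MLR}}
\newcommand{\wtwor}{\mathsf{W2R}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\title{Random Pre-images and Semi-measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
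Shen asked whether the semi-measure induced by a Turing functional determines the images of the Martin-L\"of random sequences. Bienvenu, H\"olzl, Porter, and Shafer proved that in general it does not, but that it does if the semi-measure is computable or if the inputs are required to be $2$-random. We give a short proof of all three statements. The positive ones follow from Markov's inequality and Cantor's intersection theorem, with no universal test, auxiliary functionals, or effective compactness. The negative one is obtained by translating intervals. The same arguments answer the two questions on weak $2$-randomness that these authors left open.
\end{abstract}

\maketitle

\section{Introduction}

Imagine a machine $\Phi$ that reads fair coin tosses and prints bits, possibly only finitely many. An observer of the output can record, for each string $\tau$, the probability $\lambda_\Phi(\tau)$ that the output begins with $\tau$. The function $\lambda_\Phi$ is the \emph{semi-measure induced by} $\Phi$. Shen asked whether it tells the observer which infinite outputs can come from the set $\mlr$ of Martin-L\"of random inputs.

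\begin{Question}[Shen; see \cite{BHPS17}]\label{q:shen}
Does the set $\Phi(\mlr)$ depend only on $\lambda_\Phi$?
\end{Question}

For machines whose output is almost surely infinite, the answer is yes, by the randomness preservation theorem of Zvonkin and Levin \cite{ZL70} and its converse, the No Randomness Ex Nihilo principle, attributed to Shen (see \cite{BHS17} for its history). The general question was settled by Bienvenu, H\"olzl, Porter, and Shafer \cite[Sections 3 and 4]{BHPS17}. Their answer has three parts.
\begin{itemize}
\item[(i)] If $\lambda_\Phi$ is computable, the answer is yes: $\Phi(\mlr)$ is the set of $\lambda_\Phi$-Martin-L\"of random sequences.
\item[(ii)] In general, the answer is no.
\item[(iii)] With $2$-randomness in place of Martin-L\"of randomness, the answer is always yes.
\end{itemize}
Our purpose is to give a simpler proof of this result.

Most of the work lies in (i), where one must find a random pre-image of a random output $Y$. The proof in \cite{BHPS17} builds a uniform family of restrictions of $\Phi$ with effectively closed domains and estimates the measure that they lose. It then uses effective compactness to push the universal test through these restrictions. The proof of Bienvenu, Hoyrup, and Shen \cite{BHS17} for layerwise computable maps similarly shows that the complements of the levels of a universal test have uniformly effectively closed images.

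We instead fix $Y$ first. From each test we then discard a single level, chosen to be unlikely given any prefix of $Y$. These choices need not be effective, and the set of remaining inputs need only be closed. Moreover, no construction is needed to deal with the partiality of $\Phi$: the inputs on which a given prefix of $Y$ is printed late form a test, so they are discarded along with the rest. As no universal test is involved, the argument applies unchanged to weak $2$-randomness. It therefore also replaces the separate proof of \cite[Theorem 6.18]{BHPS17}.

The ingredients have precedents. The closest is an argument of Levin, explained by Barmpalias and Shen \cite[Proposition 4]{BS23}. It averages a universal integral test over the inputs producing a prefix of $Y$ and then applies compactness, but it assumes a bound on the use of the functional, which makes these sets of inputs clopen. Rute \cite{Rut16} conditions on prefixes of the output to find computably random pre-images under almost total maps. Approximation from within by clopen sets is used in \cite{BHPS17}, and it is a familiar fact that the errors of such approximations form a test; see \cite{HR09}, \cite[Section 2]{BHS17}, and the proof of \cite[Theorem 2.1]{Por24}. For (ii), we keep from \cite{BHPS17} the idea of moving mass from around Chaitin's $\Omega$ to the left end of the space, and replace the stage-by-stage construction by a formula.

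Section 2 contains the definitions. Part (i) is proved in Section 3, and parts (ii) and (iii) in Section 4. The only result on randomness that these proofs quote is the existence of a left-c.e.\ random real, used for (ii). Section 5 is a supplement. There we show that Shen's question for weak $2$-randomness has a positive answer for computable semi-measures and a negative answer in general. This settles Questions 6.16 and 6.17 of \cite{BHPS17}, which to our knowledge had remained open.

For background on computability and randomness we refer to \cite{DH10}. We write $\cs$ for Cantor space, $\str$ for the set of binary strings, $\preceq$ for the prefix relation, and $\lambda$ for the uniform measure. The first $n$ bits of $X$ form the string $X\uh n$, and $0.X$ is the real with binary expansion $X$. For $V\subseteq\str$, the set $\llb V\rrb$ consists of the sequences with a prefix in $V$; it is \emph{effectively open} if $V$ can be taken to be c.e. A real is \emph{left-c.e.}\ if it is the limit of a computable increasing sequence of rationals.

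\section{Preliminaries}

\subsection{Turing functionals and semi-measures}

A \emph{Turing functional} $\Phi$ is a c.e.\ set of pairs of strings $(\sigma,\tau)$ in which comparable first coordinates have comparable second coordinates. Its output $\Phi^X$ on $X\in\cs$ is the union of all $\tau$ such that $(\sigma,\tau)\in\Phi$ for some $\sigma\preceq X$. We write $\Phi(X)$ for this output when it is infinite, and images such as $\Phi(\mlr)$ consist of infinite outputs only. Given $\Phi$, put
\[
\cA_\tau=\{X\in\cs:\tau\preceq\Phi^X\}\qquad\text{and}\qquad\lambda_\Phi(\tau)=\lambda(\cA_\tau).
\]
The sets $\cA_\tau$ are uniformly effectively open, shrink as $\tau$ is extended, and are disjoint for incomparable strings. Furthermore, $\Phi(X)=Y$ exactly when $X\in\cA_\tau$ for all $\tau\preceq Y$. The values of $\lambda_\Phi$ are uniformly left-c.e., and $\lambda_\Phi$ is called \emph{computable} if they are uniformly computable.

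\subsection{Randomness with respect to a semi-measure}

By a \emph{test} we mean a uniformly effectively open sequence $(\cU_i)_{i\in\omega}$ with $\lambda(\cU_i)\le2^{-i}$. A sequence \emph{passes} the test if it lies outside some level $\cU_i$, and it belongs to $\mlr$ if it passes every test. On the output side we use the definition from \cite{BHPS17}.

\begin{Definition}
Let $\rho=\lambda_\Phi$, and write $\rho(V)=\sum_{\tau\in V}\rho(\tau)$ for $V\subseteq\str$.
\begin{itemize}
\item[(i)] A \emph{$\rho$-test} is a uniformly c.e.\ sequence $(V_i)_{i\in\omega}$ of sets of strings with $\rho(V_i)\le2^{-i}$.
\item[(ii)] $\mlr_\rho$ is the set of $Y\in\cs$ such that $Y\notin\bigcap_i\llb V_i\rrb$ for every $\rho$-test $(V_i)_{i\in\omega}$.
\end{itemize}
\end{Definition}

If tests and $\rho$-tests may be enumerated with oracle $\emptyset'$, we obtain the classes $\twomlr$ and $\twomlr_\rho$ of \emph{$2$-random} sequences. If instead the bound $2^{-i}$ is weakened to convergence to $0$, we speak of \emph{generalized} tests and obtain the classes $\wtwor$ and $\wtwor_\rho$ of \emph{weakly $2$-random} sequences.

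Finally, recall the usual way of making a c.e.\ set $V$ prefix-free. Write $\min V$ for the set of $\preceq$-minimal elements of $V$, and let
\[
V^*=\min\{\sigma:\text{some prefix of $\sigma$ enters $V$ within $|\sigma|$ steps}\}.
\]
Then $V^*$ is computable, uniformly in an index for $V$, and
\begin{equation}\label{eq:star}
\llb V^*\rrb=\llb V\rrb\qquad\text{and}\qquad\rho(V^*)\le\rho(\min V).
\end{equation}
The inequality holds because the sets $\cA_\sigma$ for $\sigma\in V^*$ are disjoint subsets of $\bigcup_{\tau\in\min V}\cA_\tau$.

\section{Shen's question for computable semi-measures}\label{sec:computable}

This section is devoted to the following theorem.

\begin{Theorem}[{\cite[Theorems 3.1, 3.3, and 3.4]{BHPS17}}]\label{thm:computable}
If a Turing functional $\Phi$ induces a computable semi-measure $\rho$, then $\Phi(\mlr)=\mlr_\rho$. In particular, $\Phi(\mlr)=\Psi(\mlr)$ for every $\Psi$ that induces $\rho$.
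\end{Theorem}

Fix such $\Phi$ and $\rho$. One inclusion is the standard pull-back of a test, and does not use the computability of $\rho$.

\begin{Theorem}[Randomness preservation]\label{thm:preservation}
$\Phi(\mlr)\subseteq\mlr_\rho$.
\end{Theorem}

\begin{proof}
Given a $\rho$-test $(V_i)_{i\in\omega}$, the sets $\cU_i=\bigcup_{\tau\in V_i}\cA_\tau$ form a test, since $\lambda(\cU_i)\le\rho(V_i)$. If $\Phi(X)\in\bigcap_i\llb V_i\rrb$, then $X\in\bigcap_i\cU_i$.
\end{proof}

For the other inclusion we need a form of Markov's inequality. It says that every test has a level which remains unlikely, however much of a random output has been observed.

\begin{Lemma}\label{lem:markov}
Let $Y\in\mlr_\rho$ and $c\in\omega$. Every test $(\cU_i)_{i\in\omega}$ has a level $\cU_i$ such that
\[
\lambda(\cU_i\cap\cA_\tau)\le2^{-c}\rho(\tau)\qquad\text{for all }\tau\preceq Y.
\]
\end{Lemma}

\begin{proof}
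Let $V_i=\{\tau:\lambda(\cU_i\cap\cA_\tau)>2^{-c}\rho(\tau)\}$. These sets are uniformly c.e., as the left side of the inequality is left-c.e.\ and the right side is computable. The sets $\cA_\tau$ for $\tau\in\min V_i$ are disjoint, so by \eqref{eq:star},
\[
\rho(V_i^*)\le\rho(\min V_i)\le2^c\sum_{\tau\in\min V_i}\lambda(\cU_i\cap\cA_\tau)\le2^c\lambda(\cU_i).
\]
Thus $(V^*_{i+c})_{i\in\omega}$ is a $\rho$-test, and so some $V_i$ contains no prefix of $Y$.
\end{proof}

\begin{Theorem}[No Randomness Ex Nihilo]\label{thm:nihilo}
$\mlr_\rho\subseteq\Phi(\mlr)$.
\end{Theorem}

\begin{proof}
Let $Y\in\mlr_\rho$. There are countably many tests; list them in any order. From the $k$th test ($k\ge0$) choose a level as in Lemma~\ref{lem:markov} with $c=k+2$, and let $\cW$ be the union of the chosen levels. Then $\cW$ is open and contains a level of every test. We claim that $\cA_\tau\setminus\cW$ is non-empty and closed for each $\tau\preceq Y$.

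\emph{It is non-empty.} We have $\rho(\tau)>0$, since otherwise the constant sequence $V_i=\{\tau\}$ would be a $\rho$-test capturing $Y$. Hence
\[
\lambda(\cW\cap\cA_\tau)\le\sum_{k\ge0}2^{-k-2}\rho(\tau)<\rho(\tau)=\lambda(\cA_\tau).
\]

\emph{It is closed.} As $\lambda(\cA_\tau)$ is computable, by enumerating $\cA_\tau$ we can compute clopen sets $\cC_i\subseteq\cA_\tau$ with $\lambda(\cA_\tau\setminus\cC_i)\le2^{-i}$. Then $(\cA_\tau\setminus\cC_i)_{i\in\omega}$ is a test, so $\cA_\tau\setminus\cC_i\subseteq\cW$ for some $i$. For this $i$ we have $\cA_\tau\setminus\cW=\cC_i\setminus\cW$, which is closed.

By compactness, the decreasing sets $\cA_{Y\uh n}\setminus\cW$ have a common point $X$. Then $\Phi(X)=Y$, and $X\in\mlr$ because $X\notin\cW$.
\end{proof}

Theorems~\ref{thm:preservation} and~\ref{thm:nihilo} together prove Theorem~\ref{thm:computable}.

\section{Shen's question for left-c.e.\ semi-measures}

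Without the computability assumption, the answer to Question~\ref{q:shen} changes.

\begin{Theorem}[{\cite[Theorem 4.1]{BHPS17}}]\label{thm:counterexample}
Some Turing functionals $\Phi$ and $\Psi$ satisfy both $\lambda_\Phi=\lambda_\Psi$ and $\Phi(\mlr)\ne\Psi(\mlr)$.
\end{Theorem}

\begin{proof}
Take $R\in\mlr$ such that $\alpha=0.R$ is left-c.e.\ and less than $1/2$, for instance Chaitin's $\Omega$ preceded by a $0$ (see \cite{Cha75,DH10}). Let $0\le\alpha_1<\alpha_2<\cdots$ be a computable sequence of rationals with limit $\alpha$. For $n\ge1$, consider the following subinterval of $[0,1]$ and its translate:
\[
I_n=(\alpha_n,\ \alpha+2^{-n}),\qquad J_n=(0,\ \alpha-\alpha_n+2^{-n}).
\]
Both sequences are decreasing, with $\bigcap_nI_n=\{\alpha\}$ and $\bigcap_nJ_n=\emptyset$. Both are uniformly effectively open, having computable left endpoints and left-c.e.\ right endpoints.

On input $X$, let $\Phi$ print its $n$th zero once it sees that $0.X\in I_n$, and let $\Psi$ do the same with $J_n$. Neither ever prints a one. Since $I_n$ and $J_n$ have equal length, $\lambda_\Phi=\lambda_\Psi$. But $\Phi(R)=0^\omega$, whereas $\Psi$ has no infinite output at all.
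\end{proof}

For $2$-randomness the computability assumption is not needed, because the tests can compute the semi-measure.

\begin{Corollary}[{\cite[Corollaries 4.3 and 4.4]{BHPS17}}]
If $\Phi$ is any Turing functional and $\rho=\lambda_\Phi$, then $\Phi(\twomlr)=\twomlr_\rho$. In particular, $\Phi(\twomlr)$ depends only on $\lambda_\Phi$.
\end{Corollary}

\begin{proof}
Read Section~\ref{sec:computable} with all tests and $\rho$-tests enumerated relative to $\emptyset'$. The computability of $\rho$ was used only to enumerate the sets $V_i$ in Lemma~\ref{lem:markov} and to find the sets $\cC_i$ in Theorem~\ref{thm:nihilo}. The oracle $\emptyset'$ can do both, since it computes every left-c.e.\ real uniformly.
\end{proof}

\section{Shen's question for weak 2-randomness}

\subsection{Computable semi-measures}

In \cite[Theorem 6.18]{BHPS17}, the No Randomness Ex Nihilo principle for weak $2$-randomness is proved for functionals whose output is almost surely infinite. These induce computable measures, so that result is a special case of the following.

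\begin{Theorem}\label{thm:w2r}
If a Turing functional $\Phi$ induces $\rho$, then $\Phi(\wtwor)\subseteq\wtwor_\rho$. If $\rho$ is computable, then equality holds.
\end{Theorem}

\begin{proof}
Read Section~\ref{sec:computable} with generalized tests and generalized $\rho$-tests. The estimates $\lambda(\cU_i)\le\rho(V_i)$ in Theorem~\ref{thm:preservation} and $\rho(V_i^*)\le2^c\lambda(\cU_i)$ in Lemma~\ref{lem:markov} preserve convergence to $0$. The first gives the inclusion, which is \cite[Theorem 5.9]{BHPS17}, and the second gives the lemma for $Y\in\wtwor_\rho$. The proof of Theorem~\ref{thm:nihilo} is then unchanged, since there are countably many generalized tests, and every test or $\rho$-test is also a generalized one.
\end{proof}

\subsection{Left-c.e.\ semi-measures}

Question 6.16 of \cite{BHPS17} asks whether equality holds in Theorem~\ref{thm:w2r} for every $\Phi$, and Question 6.17 asks whether $\Phi(\wtwor)$ depends only on $\lambda_\Phi$. To refute both, we move mass to the left as in Theorem~\ref{thm:counterexample}, but separately on each fibre of a product. The role of $\Omega$ is played by the following failure of van Lambalgen's theorem, in which $\oplus$ denotes interleaving.

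\begin{Theorem}[Barmpalias, Downey, and Ng \cite{BDN11}]\label{thm:bdn}
There are $Y,Z\in\cs$ such that $Y\oplus Z\in\wtwor$, but $Z$ fails a generalized test enumerated with oracle $Y$.
\end{Theorem}

\begin{Theorem}
There are Turing functionals $\Phi$ and $\Psi$ inducing the same semi-measure $\rho$, and a sequence $Y\in\Phi(\wtwor)\subseteq\wtwor_\rho$ that is not an output of $\Psi$.
\end{Theorem}

\begin{proof}
Take $Y$ and $Z$ from Theorem~\ref{thm:bdn}. Run the enumeration of the generalized test with an arbitrary oracle $B$, and for $n\ge1$ let $\cG_n^B$ be the intersection of the first $n$ sets obtained. These sets decrease with $n$ and are uniformly effectively open relative to $B$. Moreover, $Z\in\bigcap_n\cG_n^Y$ and $\lambda(\cG_n^Y)\to0$.

On input $B\oplus X$, let $\Phi$ extend its output to $B\uh n$ once it sees that $X\in\cG_n^B$, and let $\Psi$ do so once it sees that $0<0.X<\lambda(\cG_n^B)$. Both conditions define decreasing, uniformly effectively open sets of inputs. By Fubini's theorem, for every $\tau$ of length $n\geq 1$,
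\[
\lambda_\Phi(\tau)=\int_{\{B\,:\,\tau\preceq B\}}\lambda(\cG_n^B)\,d\lambda(B)=\lambda_\Psi(\tau).
\]
We have $\Phi(Y\oplus Z)=Y$, so $Y\in\Phi(\wtwor)$, which is contained in $\wtwor_\rho$ by Theorem~\ref{thm:w2r}. On the other hand, $\Psi(B\oplus X)=Y$ would require $B=Y$ and $0<0.X<\lambda(\cG_n^Y)$ for all $n$, which is impossible.
\end{proof}

\end{document}
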